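\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On edge disjoint spanning trees in an arbitrary randomly weighted graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple graph that contains $k\ge2$ edge disjoint spanning trees, and give its edges independent uniform $[0,1]$ weights. We show that the expected minimum weight of $k$ such trees is given by an explicit variational formula, up to a factor $1+O(1/\kappa)$, where $\kappa$ is the edge connectivity of $G$. The implied constant depends on neither $G$ nor $k$, and the order of the error is best possible. For a $d$-regular graph on $n$ vertices the formula equals $\mu_kn/d$, where $\mu_k$ is the limiting value for the complete graph.
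\end{abstract}

\section{Introduction}
A basic task in probabilistic combinatorial optimization is to find the optimal value of a problem whose weights are random. For the minimum spanning tree this has been done in many graphs. For the minimum weight union of $k\geq2$ edge disjoint spanning trees, the earlier work concerns the complete graph and a fixed $k$. Here we treat every graph and every feasible $k\ge2$.

Let $G=(V,E)$ be a simple graph on $n\ge2$ vertices that contains $k$ edge disjoint spanning trees. Write $d_v$ for the degree of $v$, $\delta$ for the minimum degree and $\kappa$ for the edge connectivity, so that $k\le\kappa\le\delta$. Let ${\bf X}=(X_e:e\in E)$ be independent uniform $[0,1]$ weights. We denote the least total weight of $k$ edge disjoint spanning trees by $\mst_k(G,{\bf X})$, and its expectation by $\mst_k(G)$.

Frieze \cite{F} proved that $\mst_1(K_n)\to\zeta(3)$. Beveridge, Frieze and McDiarmid \cite{BFM} and Frieze, Ruszink\'o and Thoma \cite{FRT} showed that $\mst_1(G)\sim\zeta(3)n/d$ for $d$-regular graphs of large degree, under expansion or connectivity conditions. Hladk\'y and Viswanathan \cite{HV} dealt with dense graphs that need not be regular.

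The study of $k\ge2$ was begun by Frieze and Johansson \cite{FJ}. They showed that $\mst_2(K_n)\to4.1704288\ldots$, and that for large fixed $k$ all limit points of $\mst_k(K_n)$ lie in $[k^2,k^2+3k^{5/3}]$. They conjectured that a limit exists for each $k$. Shabanov and Zvonkov \cite{SZ} then proved that, for each fixed $k$, $\mst_k(K_n,{\bf X})$ converges in probability to an explicit constant. Both papers rely on the structure of the $(k+1)$-core of $G_{n,p}$, and neither gives a rate of convergence.

To state our results, let $\Po(\lambda)$ be a Poisson variable with mean $\lambda$ and put
$$f_j(\lambda)=\sum_{i\ge j}\frac{\lambda^i}{i!},\qquad \pi_j(\lambda)=\Pr(\Po(\lambda)\ge j)=e^{-\lambda}f_j(\lambda).$$
Define a continuous function $I:[0,1]\to[0,k]$ by $I(\pi_k(\lambda))=k\pi_{k+1}(\lambda)$ and $I(1)=k$. Then $I'(\pi_k(\lambda))=\lambda$, so $I$ is convex. For $t\ge0$ and $x\in[0,1]^V$ let
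$$\Phi_t(x)=\sum_{v\in V}\big(k-I(x_v)\big)-t\sum_{uv\in E}(1-x_ux_v),$$
and define
$$F(t)=\max_{x\in[0,1]^V}\Phi_t(x),\qquad M_k(G)=\int_0^\infty F(t)\,dt.$$
Throughout, $C$ denotes an absolute constant whose value may change from line to line. The constants in $O(\cdot)$ are absolute too.

\begin{theorem}\label{main}
For every $k\ge2$ and every simple graph $G$ with $k$ edge disjoint spanning trees,
$$\Big(1-\frac C\delta\Big)M_k(G)\le\mst_k(G)\le\Big(1+\frac C\kappa\Big)M_k(G).$$
Furthermore, the variance of $\mst_k(G,{\bf X})$ is at most $CM_k(G)^2/(k\kappa)$.
\end{theorem}

No regularity, density or expansion is assumed, and $n$ may be arbitrarily large compared with the degrees. Examples in Section \ref{sharp} show that the orders $1/\delta$ and $1/\kappa$ cannot be improved. For regular graphs the formula can be evaluated.

\begin{theorem}\label{regular}
Let $\lambda_k$ be the unique positive root of $\lambda f_k(\lambda)=2kf_{k+1}(\lambda)$, and let
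\begin{equation}\label{mu}
\mu_k=\frac{\lambda_k^2}{4}+\frac1{2(k-1)!}\int_{\lambda_k}^\infty\frac{\lambda^{k+1}}{f_k(\lambda)}\,d\lambda.
\end{equation}
If $G$ is as in Theorem \ref{main} and is $d$-regular, then $\mst_k(G)=(1+O(1/\kappa))\,\mu_kn/d$.
\end{theorem}

Thus $\mst_k(K_n)=(1+O(1/n))\mu_k$ in the whole range $2\le k\le n/2$. For the hypercube, $\mst_k(Q_d)=(1+O(1/d))\mu_k2^d/d$ for $2\le k\le d/2$. The constant $\mu_k$ is that of \cite{FJ,SZ}; formula \eqref{mu} is the integral of \cite{SZ} after a change of variable.

Our last result extends and sharpens the estimate of \cite{FJ} for large $k$. Let each edge of $G$ divide one unit between its two ends, and let $\rho_v$ be the total received by $v$. We call $\rho$ a \emph{load vector}.

\begin{theorem}\label{large}
(a) If $G$ is as in Theorem \ref{main} then, with the minimum taken over load vectors,
$$\mst_k(G)=\Big(1+O\Big(\frac1k\Big)\Big)\frac{k^2}{2}\min_\rho\sum_{v\in V}\frac1{\rho_v}.$$
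(b) As $k\to\infty$ we have $\mu_k=k^2+(4+o(1))(2/e)^k/\sqrt{2\pi k}$.
\end{theorem}

As in \cite{FJ}, we integrate a rank function and compare the packing of trees with an orientation problem. We solve the orientation problem by deleting one vertex at a time, without using cores. Recursions of this kind are familiar from load balancing on locally tree-like graphs, see Anantharam and Salez \cite{AS}. Here the recursion is exact in every graph, and its effect on the other vertices is bounded by a derivative in $t$, which integrates to an error of the optimal order.

\section{Two deficiencies}
We fix $G$ and $k\ge2$ and write $M=M_k(G)$. For $P\subseteq V$ put
$$\vol(P)=\sum_{v\in P}d_v,\qquad \omega(P)=\sum_{v\in P}\frac1{d_v},\qquad W=\omega(V)>1.$$
Let $e(P)$ and $\partial(P)$ be the numbers of edges of $G$ inside $P$ and leaving $P$.

\subsection{Deterministic facts.}
Let $H$ be a multigraph, possibly with loops, and let $i_H(T)$ be the number of its edges that meet the vertex set $T$. Define
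$$a(H)=\max_T\big(k|T|-i_H(T)\big).$$
This measures how far $H$ is from having an orientation with all indegrees at least $k$. Since $i_H$ is submodular, the maximizing sets are closed under union and intersection. Let $T(H)$ be the smallest of them and $T^+(H)$ the largest.

\begin{lemma}\label{sets}
Let $e$ be a new edge or loop.
\begin{enumerate}
\item[(i)] $a(H+e)=a(H)-1$ if $e$ meets $T(H)$, and $a(H+e)=a(H)$ otherwise.
\item[(ii)] $T(H+e)\subseteq T(H)$, with equality if $e$ misses $T(H)$.
\item[(iii)] $e$ meets $T^+(H+e)$ if and only if it meets $T(H)$.
\item[(iv)] If $\emptyset\ne S\subseteq T(H)$, then fewer than $k|S|$ edges of $H$ meet $S$ and miss $T(H)\setminus S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximum drops exactly when $e$ meets every maximizer, which is (i). In either case $T(H)$ is still a maximizer. If the maximum does not drop, then no new maximizer appears. This gives (ii). Both conditions in (iii) say that $a(H)=a(H+e)+1$. Finally, (iv) says that $T(H)\setminus S$ is not a maximizer.
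\end{proof}

Now let $H$ be a loopless multigraph on $V$. Let $r_k(H)$ be the largest size of a union of $k$ forests of $H$, and put $b(H)=k(n-1)-r_k(H)$. The theorem of Tutte \cite{T} and Nash-Williams \cite{NW}, in its deficiency form (see \cite[Chapter 51]{Sch}), states that
\begin{equation}\label{tnw}
b(H)=\max_{\cP}\big(k(|\cP|-1)-\mathrm{cr}_H(\cP)\big).
\end{equation}
Here $\cP$ runs over the partitions of $V$, and $\mathrm{cr}_H(\cP)$ counts the edges of $H$ between different parts.

Call $P$ \emph{rigid} if $H[P]$ has $k$ edge disjoint spanning trees. Single vertices are rigid. If rigid sets $P,P'$ intersect then $P\cup P'$ is rigid: add to each tree on $P$ the edges of the corresponding tree on $P'$ that are not inside $P$. So the maximal rigid sets partition $V$. We call them \emph{clusters}; they are the $k$-deeply connected components of \cite{SZ}.

\begin{lemma}\label{clusters}
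The partition into clusters attains the maximum in \eqref{tnw}. A new edge lowers $b$ by one if it joins different clusters, and otherwise leaves $b$ unchanged. If $m$ clusters have more than one vertex then, for every $T\subseteq V$,
\begin{equation}\label{ab}
k|T|-i_H(T)-k1_{T=V}\le b(H)\le a(H)+k(m-1).
\end{equation}
\end{lemma}
\begin{proof}
Each part of an optimal partition is rigid, since otherwise \eqref{tnw}, applied to that part, gives a better partition. So every optimal partition refines the partition into clusters. Merging all the parts inside a cluster does not decrease the value. This proves the first two claims.

For the lower bound in \eqref{ab}, use the partition into the single vertices of $T$ and the set $V\setminus T$. For the upper bound, use the partition into clusters. If $S$ is the union of the one-vertex clusters, then its value is at most $k|S|-i_H(S)+k(m-1)$.
\end{proof}

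Let $G_t$ consist of the edges with $X_e\le t$. By the greedy algorithm, the optimal trees have $b(G_t)$ edges of weight more than $t$. Hence, as in \cite{FJ},
\begin{equation}\label{integral}
\mst_k(G,{\bf X})=\int_0^1b(G_t)\,dt.
\end{equation}

\subsection{The Poisson model.}
For $t\ge0$, let $H_t$ contain $Z_e$ copies of each $e\in E$, where the $Z_e$ are independent $\Po(t)$ variables. We use Harris's inequality and the standard identities
\begin{equation}\label{mecke}
\E\sum_{e\in H_t}\phi(e,H_t-e)=t\sum_{e\in E}\E\,\phi(e,H_t),\qquad
\frac d{dt}\E\,\phi(H_t)=\sum_{e\in E}\E\big[\phi(H_t+e)-\phi(H_t)\big].
\end{equation}
The first can be iterated, to count sets of several edges. Put
$$D(t)=\E\,a(H_t),\qquad K(t)=\E\,b(H_t),\qquad y_v(t)=\Pr(v\in T(H_t)).$$
Note that $y_v\le D$, because $a(H)\ge1$ when $T(H)\neq\emptyset$. By Lemma \ref{sets}(i),
\begin{equation}\label{Dprime}
-D'(t)=\sum_{e\in E}\Pr(e\text{ meets }T(H_t))\ge\frac12\sum_vd_vy_v.
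\end{equation}
By Lemma \ref{clusters}, with the sum taken over the clusters of $H_t$,
\begin{equation}\label{Kprime}
-K'(t)=\frac12\,\E\sum_P\partial(P)\ge\frac{\kappa}{2k}K(t).
\end{equation}
It follows that
\begin{equation}\label{Ktail}
\int_s^\infty K\,dt\le\frac{2k}\kappa K(s),\qquad \int_0^\infty tK\,dt\le\frac{2k}\kappa\int_0^\infty K\,dt.
\end{equation}

Next let $R(\lambda)=\E(k-\Po(\lambda))_+=\sum_{j=1}^k\Pr(\Po(\lambda)<j)$. Markov's inequality gives $\Pr(\Po(\lambda)\le j)\le2^je^{-\lambda/2}$, and we have
$$R(\lambda)\le2^ke^{-\lambda/2},\qquad\int_0^\infty R\,d\lambda=\frac{k(k+1)}2,\qquad\int_0^\infty\lambda R\,d\lambda=\frac{k(k+1)(k+2)}6.$$
Given a load vector $\rho$, assign each edge of $H_t$ to one of its ends at random, in the proportions that define $\rho$. Then $v$ is assigned $\Po(t\rho_v)$ edges, and $i_{H_t}(T)$ is at least the number assigned to $T$. So
\begin{equation}\label{loads}
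D(t)\le\sum_vR(t\rho_v).
\end{equation}
Taking $x$ to be the indicator vector of $V\setminus T$ gives
\begin{equation}\label{Flow}
F(t)\ge k|T|-t\,i_G(T)\qquad\text{for all }T\subseteq V.
\end{equation}
We apply \eqref{Flow} with $T=\{v:td_v<k\}$, and \eqref{loads} with $\rho_v=d_v/2$. This shows that $D$ decays exponentially and that
\begin{equation}\label{crude}
M\ge\frac{k^2W}2,\qquad\int_0^\infty D\,dt\le k(k+1)W=O(M),\qquad\int_0^\infty tD\,dt=O\Big(\frac{kM}\delta\Big).
\end{equation}
Using \eqref{Dprime} and integrating by parts, we deduce that
\begin{equation}\label{moments}
\sum_v\int_0^\infty ty_v\,dt=O\Big(\frac M\delta\Big),\qquad\sum_vd_v\int_0^\infty t^2y_v\,dt=O\Big(\frac{kM}\delta\Big).
\end{equation}

\section{Proof of Theorem \ref{main}.}
We need three comparisons. They are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}.

\begin{lemma}\label{A}
$F(t)\le D(t)$ for all $t\geq0$, and $\int_0^\infty(D-F)\,dt=O(M/\delta)$.
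\end{lemma}

\begin{lemma}\label{B}
For $0\le t\le1$ we have $\E\,b(G_t)\ge D(t)-\xi(t)$, where $\xi\ge0$ and $\int_0^1\xi\,dt=O(M/\delta)$. Moreover, $\int_1^\infty D\,dt=O(M/\delta)$.
\end{lemma}

\begin{lemma}\label{C}
$\int_0^\infty K\,dt\le\int_0^\infty D\,dt+O(M/\kappa)$.
\end{lemma}

\subsection{The mean and the variance.}
The lower bound in Theorem \ref{main} follows from \eqref{integral} and Lemmas \ref{A} and \ref{B}.

By \eqref{tnw}, $b$ is a convex function of the edge multiplicities. A convex function $\phi$ on the non-negative integers satisfies $\phi(j)\ge\phi(0)+j(\phi(1)-\phi(0))$, so $\E\,\phi(\Po(t))\ge(1-t)\phi(0)+t\phi(1)$. Applying this one edge at a time gives $\E\,b(G_t)\le K(t)$ for $t\le1$. The upper bound now follows from \eqref{integral} and Lemmas \ref{A} and \ref{C}.

Let $\tau_e$ be the first $t$ at which the ends of $e$ lie in one cluster of $G_t-e$, with $\tau_e=1$ if there is no such $t$. By Lemma \ref{clusters} and \eqref{integral}, $\mst_k(G,{\bf X})+(\tau_e-X_e)_+$ does not depend on $X_e$. Also $\frac d{dt}\E\,b(G_t)=-\sum_e\Pr(\tau_e>t)$ and $b(G_1)=0$. The Efron--Stein inequality therefore bounds the variance by
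$$\sum_e\frac{\E\,\tau_e^3}3=2\int_0^1t\,\E\,b(G_t)\,dt\le2\int_0^\infty tK\,dt=O\Big(\frac{kM}\kappa\Big),$$
where we used \eqref{Ktail} and Lemma \ref{C}. Since $M\ge k^2/2$, this proves the theorem. \qed

\subsection{The error terms are best possible.}\label{sharp}
The graph $K_{2k}$ decomposes into $k$ spanning trees, so $\mst_k(K_{2k})=k^2-k/2$. By Theorem \ref{regular}'s computation of $M$ in Section \ref{secreg}, together with \eqref{largeM} below, $M\ge k^2$. Thus $\mst_k(G)/M\le1-1/(\delta+1)$ for this graph.

For the upper bound, fix any $\kappa\ge k\ge2$. Join two copies of $K_N$ by a matching of $\kappa$ edges, and let $N\to\infty$. By Lemmas \ref{A} and \ref{B} and \eqref{loads}, the range $t\le N^{-1/2}$ contributes at least $M-o(1)$ to the expectation of \eqref{integral}. For larger $t$, we use the fact that $b(G_t)$ is at least $k$ minus the number of matching edges in $G_t$. This range contributes at least $\sum_{j=1}^kj/(\kappa+1)-o(1)$. Since $M\le k(k+1)W$ and $W\to2$, we get
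$$\frac{\mst_k(G)}M\ge1+\frac1{4(\kappa+1)}-o(1).$$

\section{Proof of Theorems \ref{regular} and \ref{large}.}
\subsection{Regular graphs.}\label{secreg}
If $G$ is $d$-regular, then $x_ux_v\le(x_u^2+x_v^2)/2$ shows that $\Phi_t$ is maximized by a constant vector. So $M=(n/d)\int_0^\infty\varphi(c)\,dc$, where
$$\varphi(c)=k-\frac c2+\max_{0\le x\le1}\Big(\frac{cx^2}2-I(x)\Big).$$
Write $x=\pi_k(\lambda)$. The ratio $\lambda\pi_k/\pi_{k+1}$ is the mean of $\Po(\lambda)$ conditioned to be at least $k+1$, and it increases strictly from $k+1$ to $\infty$. So $\lambda_k$ is well defined, and $xI'(x)-2I(x)=\lambda\pi_k-2k\pi_{k+1}$ has the sign of $\lambda-\lambda_k$. Hence $2I(x)/x^2$ is minimized at $\lambda=\lambda_k$, where it equals $c^*=\lambda_k/\pi_k(\lambda_k)$.

The function $c^*x^2/2-I(x)$ has a maximum at $x=\pi_k(\lambda_k)$. Thus $c^*\le I''=1/\pi_k'$ there, that is, $\lambda\pi_k'\le\pi_k$ at $\lambda_k$. Since $\pi_k/(\lambda\pi_k')=(k-1)!f_k/\lambda^k$ is strictly increasing, it follows that $\lambda/\pi_k(\lambda)$ is strictly increasing for $\lambda\ge\lambda_k$.

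For $c<c^*$ the maximizer is $x(c)=0$. For $c>c^*$, a maximizer lies in $(0,1)$ and satisfies $cx=\lambda$ and $cx^2>2I(x)$. Hence $\lambda>\lambda_k$ and $c=\lambda/\pi_k(\lambda)$, and these conditions determine $x(c)$. So $\varphi'(c)=-(1-x(c)^2)/2$ for $c\ne c^*$. As $\varphi$ decays exponentially, integration by parts gives
$$\int_0^\infty\varphi\,dc=\frac12\int_0^\infty c\,(1-x(c)^2)\,dc=\frac14\int c^2\,d\big(x(c)^2\big)=\frac{\lambda_k^2}4+\frac12\int_{\lambda_k}^\infty\frac{\lambda^2\pi_k'(\lambda)}{\pi_k(\lambda)}\,d\lambda=\mu_k.$$
The term $\lambda_k^2/4$ comes from the jump of $x(c)$ at $c^*$. Theorem \ref{regular} now follows from Theorem \ref{main}. \qed

\subsection{Large $k$.}
Let $\rho$ minimize $\sum_v1/\rho_v$. This is a balanced allocation in the sense of Hajek \cite{H}: an edge $uv$ with $\rho_u<\rho_v$ gives nothing to $v$, since otherwise a small transfer would decrease the sum. So $T=\{v:t\rho_v<k\}$ has $i_G(T)=\sum_{v\in T}\rho_v$. By \eqref{Flow}, Lemma \ref{A} and \eqref{loads},
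$$\sum_v(k-t\rho_v)_+\le F(t)\le\sum_vR(t\rho_v).$$
Integrating, we obtain
\begin{equation}\label{largeM}
\frac{k^2}2\sum_v\frac1{\rho_v}\le M\le\frac{k(k+1)}2\sum_v\frac1{\rho_v}.
\end{equation}
For a $d$-regular graph the minimizer is $\rho_v=d/2$, so the left side is $k^2n/d$. Since $\kappa\ge k$, part (a) follows from \eqref{largeM} and Theorem \ref{main}.

For (b), let $q(\lambda)=\Pr(\Po(\lambda)=k)$ and $q_0=q(2k)\sim(2/e)^k/\sqrt{2\pi k}$. On $[2k-1,2k]$ the functions $q$, $q'$ and $1-\pi_k$ are all $O(q_0)$. The equation for $\lambda_k$ reads $\lambda=2k(1-q(\lambda)/\pi_k(\lambda))$. For large $k$ its root therefore lies in this interval, and $\lambda_k=2k(1-q_0+O(kq_0^2))$. Hence
$$\mu_k=k^2-2k^2q_0+\frac12\int_{2k}^\infty\lambda^2\pi_k'(\lambda)\,d\lambda+O(k^3q_0^2).$$
Now $\lambda^2=(\lambda-2k)^2+4k(\lambda-k)$ and $(\lambda-k)\pi_k'=-kq'$. So the term $4k(\lambda-k)$ contributes exactly $2k^2q_0$, and
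$$\mu_k-k^2=\frac{q_0}4\int_0^\infty u^2\Big(1+\frac u{2k}\Big)^{k-1}e^{-u}\,du+O(k^3q_0^2)=(4+o(1))q_0$$
by dominated convergence. \qed

\section{Proof of Lemma \ref{A}.}\label{secA}
\subsection{The lower bound on $D$.}
The function $F$ has the shape of Hopf's formula for a Hamilton--Jacobi equation. The argument below is suggested by that approach to mean-field models, see \cite{DM}.

For $\theta\in[0,\infty)^V$, add $\Po(\theta_v)$ loops at each vertex $v$ of $H_t$, independently. Let $D(t,\theta)$ be the expectation of $a$ for the resulting multigraph, and let $T$ be its smallest maximizer. Fix $x\in[0,1)^V$ and put
$$L(t)=\min_{\theta\ge0}\Big(D(t,\theta)+\sum_v\theta_v(1-x_v)\Big).$$
The minimum is attained, because $D\ge0$ and each $x_v<1$. By Lemma \ref{sets}(i), $\partial D/\partial\theta_v=-\Pr(v\in T)$. So at a minimizer we have $\Pr(v\notin T)\ge x_v$ for every $v$. The events $\{v\notin T\}$ are increasing, by Lemma \ref{sets}(ii). Harris's inequality then shows that, at a minimizer,
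$$\frac{\partial D}{\partial t}=-\sum_{uv\in E}\big(1-\Pr(u,v\notin T)\big)\ge-\sum_{uv\in E}(1-x_ux_v).$$
The function $L$ is Lipschitz, and wherever it is differentiable its derivative equals this partial derivative.

At $t=0$ we minimize $R(\theta_v)+\theta_v(1-x_v)$ separately for each $v$. The minimum occurs when $\pi_k(\theta_v)=x_v$, and equals $k-k\pi_{k+1}(\theta_v)=k-I(x_v)$. Therefore $D(t)\ge L(t)\ge\Phi_t(x)$. By continuity in $x$, $D(t)\ge F(t)$.

\subsection{Deleting a vertex.}\label{cavity}
Fix $t$ and write $H=H_t$. Let $s\in\{0,1\}^V$ be the indicator vector of $V\setminus T(H)$.

Fix $v$, and give the edges of $H$ at $v$ independent uniform marks in $[0,1]$. For $0\le\sigma\le1$, form $H^\sigma$ on $V\setminus\{v\}$ by deleting $v$ and replacing each edge $uv$ of mark at most $\sigma$ by a loop at $u$. Call an edge $uv$ of mark $\sigma$ \emph{idle} if $u\notin T(H^{\sigma-})$, and let $N_v$ be the number of idle edges at $v$. By Lemma \ref{sets}(i),
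\begin{equation}\label{Nv}
N_v=\deg_H(v)-a(H^0)+a(H^1).
\end{equation}
In particular $N_v$ depends only on $H$, and a new edge at $v$ raises it by at most one.

The maximum of $k|T|-i_H(T)$ over sets that avoid $v$ is $a(H^1)$. Over sets that contain $v$ it is $k-\deg_H(v)+a(H^0)=a(H^1)+k-N_v$. Hence
\begin{equation}\label{dich}
T(H)=\begin{cases}\{v\}\cup T(H^0)&\text{if }N_v<k,\\T(H^1)&\text{if }N_v\ge k,\end{cases}
\qquad\text{and}\qquad v\in T^+(H)\iff N_v\le k.
\end{equation}

Let $\cF_v$ be generated by $H^0$ and the edges at $v$ that are not idle, together with their marks. By Lemma \ref{sets}(ii), the sets $T(H^\sigma)$ decrease with $\sigma$, and deleting idle edges changes none of them. So they are $\cF_v$-measurable. Reveal the edges at $v$ in the order of their marks. Once a neighbour $u$ has left $T(H^\sigma)$, further copies of $uv$ arrive at rate $t$, are idle, and have no influence on the rest of the process. Thus, \emph{conditional on $\cF_v$, the variable $N_v$ is Poisson}, with mean
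$$\alpha_v=t\int_0^1\big|\{u\sim v:u\notin T(H^\sigma)\}\big|\,d\sigma.$$
Put $z_v=\pi_k(\alpha_v)=\Pr(s_v=1\mid\cF_v)$. By \eqref{dich}, $s$ equals one of two $\cF_v$-measurable vectors $s^{v,0}\le s^{v,1}$, according as $s_v=0$ or $s_v=1$. They differ on the set $J_v=\{v\}\cup(T(H^0)\setminus T(H^1))$. So, for any function $\phi$,
\begin{equation}\label{cov}
\E\big[(s_v-z_v)\phi(s)\big]=\E\big[z_v(1-z_v)\big(\phi(s^{v,1})-\phi(s^{v,0})\big)\big].
\end{equation}

By \eqref{mecke}, $-ty_w'$ is the expected number of edges of $H$ whose deletion moves $w$ into $T(H)$. If $N_v=k$ and $w\in J_v$, then each of the $k$ idle edges at $v$ has this property, by \eqref{dich}. An edge has two ends, so
\begin{equation}\label{pivot}
k\sum_v\Pr(N_v=k,\ w\in J_v)\le-2ty_w'(t)\qquad\text{for every }w\in V.
\end{equation}

We also need the estimates
\begin{equation}\label{poisson}
\pi_k'(\alpha)\le\frac C{\sqrt k},\qquad\pi_k(\alpha)(1-\pi_k(\alpha))\le C\sqrt k\,\Pr(\Po(\alpha)=k).
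\end{equation}
The first follows from Stirling's formula. For the second, note that $\pi_k(\alpha)/\Pr(\Po(\alpha)=k)$ increases with $\alpha$ and $(1-\pi_k(\alpha))/\Pr(\Po(\alpha)=k)$ decreases. Both are $O(\sqrt k)$ at $\alpha=k$. Combining \eqref{pivot} and \eqref{poisson}, we have
\begin{equation}\label{suscept}
\sum_v\E\big[z_v(1-z_v)1_{w\in J_v}\big]\le\frac C{\sqrt k}\,(-ty_w').
\end{equation}

\subsection{The upper bound on $D$.}
For $x,x'\in\mathbb R^V$ put $\Lambda_v(x)=t\sum_{u\sim v}x_u$ and $\ip x{x'}=\sum_vx_v\Lambda_v(x')$. This form is symmetric, and
$$\Phi_t(x)=kn-t|E|-\sum_vI(x_v)+\tfrac12\ip xx.$$
By \eqref{dich}, $k\Pr(v\in T^+(H)\mid\cF_v)=k-I(z_v)$. By Lemma \ref{sets}(iii) and \eqref{mecke}, $\E\,i_H(T^+(H))=t\sum_{uv\in E}(1-\E s_us_v)$. Since $a(H)=k|T^+(H)|-i_H(T^+(H))$, we get the exact formula
\begin{equation}\label{exact}
D(t)=kn-t|E|-\E\sum_vI(z_v)+\tfrac12\E\ip ss.
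\end{equation}

Now define a random vector $x$, which is a function of $s$, by $x_v=\pi_k(\Lambda_v(s))$. Let $x\vee z$ and $x\wedge z$ be the coordinatewise maximum and minimum. The rearrangement inequality, applied on each edge, gives
$$2F(t)\ge\Phi_t(x\vee z)+\Phi_t(x\wedge z)\ge2(kn-t|E|)-\sum_v\big(I(x_v)+I(z_v)\big)+\ip xz.$$
By convexity, $I(x_v)-I(z_v)\le I'(x_v)(x_v-z_v)=\Lambda_v(s)(x_v-z_v)$. Comparing with \eqref{exact}, we find that
$$2(D-F)\le\E\big[\ip{x-z}s+\ip ss-\ip xz\big]=\sum_v\E\big[(s_v-z_v)\Lambda_v(s+x)\big].$$

We apply \eqref{cov} to each term. When $s$ changes from $s^{v,0}$ to $s^{v,1}$, $\Lambda_v(s)$ increases by at most $t|J_v|$. By \eqref{poisson}, each $x_u$ increases by at most $Ck^{-1/2}t$ times the number of neighbours of $u$ in $J_v$. So $\Lambda_v(x)$ increases by at most $Ck^{-1/2}t^2\sum_{w\in J_v}d_w$. Then \eqref{suscept} gives
$$D(t)-F(t)\le C\sum_w\Big(\frac t{\sqrt k}+\frac{t^2d_w}k\Big)\big(-ty_w'(t)\big).$$
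Integrating by parts and using \eqref{moments} completes the proof. \qed

\section{Proof of Lemma \ref{B}.}\label{secB}
\subsection{The range $t\le1$.}
Let $Y_e$ indicate that $e\in G_t$. We couple $G_t$ with $H_t$, independently for each edge, so that $Y_e=1$ whenever $Z_e\ge1$. This is possible because $1-e^{-t}\le t\le1$. With $T=T(H_t)$, inequality \eqref{ab} gives
$$b(G_t)\ge a(H_t)-\sum_e(Y_e-Z_e)1_{e\text{ meets }T}-k1_{T=V}.$$
Let $u_e(j)=\Pr(e\text{ meets }T\mid Z_e=j)$. Since $\E Y_e=\E Z_e$,
$$\E\big[(Y_e-Z_e)1_{e\text{ meets }T}\big]=\sum_{j\ge2}(j-1)\Pr(Z_e=j)\big(u_e(0)-u_e(j)\big).$$
If adding $j$ copies of $e$ removes one of its ends $v$ from $T$, then $k-j\le N_v<k$ beforehand, by \eqref{Nv} and \eqref{dich}. Also $\Pr(Z_e=0)>1/3$. Hence
$$u_e(0)-u_e(j)\le3\sum_{v\in e}\Pr(k-j\le N_v<k).$$

We claim that, for all $\alpha\ge0$,
$$\Pr(k-j\le\Po(\alpha)<k)\le C2^j\Big(\Pr(\Po(\alpha)=k)+\frac1k\Pr(\Po(\alpha)<k)\Big).$$
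If $\alpha\ge k/2$, this holds because $\Pr(\Po(\alpha)=k-i)\le2^i\Pr(\Po(\alpha)=k)$. If $\alpha<k/2$, then the left side is at most $2^{j-k}e^\alpha\le C2^j/k$, while $\Pr(\Po(\alpha)<k)\ge1/2$.

Apply the claim conditionally on $\cF_v$, and then use \eqref{pivot} with $w=v$. This gives $\Pr(k-j\le N_v<k)\le C2^j(y_v-ty_v')/k$. As $\sum_{j\ge2}(j-1)2^j\Pr(Z_e=j)\le Ct^2$, we may take
$$\xi(t)=\frac{Ct^2}k\sum_vd_v(y_v-ty_v')+k\Pr(T=V).$$
The first term integrates to $O(M/\delta)$, by \eqref{moments}. By \eqref{Dprime}, $\Pr(T=V)\le-D'/|E|$. So the second term integrates to at most $k^2n/|E|\le2k^2/\delta=O(M/\delta)$.

\subsection{The range $t\ge1$.}
If $k\le\delta/8$, then \eqref{loads} with $\rho_v=d_v/2$ gives
$$\int_1^\infty D\,dt\le\sum_v\frac4{d_v}2^ke^{-d_v/4}\le4We^{-\delta/8}=O(M/\delta).$$
Suppose that $k>\delta/8$. Root $k$ edge disjoint spanning trees of $G$ at a vertex $r$, and give each tree edge to its end further from $r$. This extends to a load vector with $\rho_v\ge k$ for all $v\ne r$. Applying \eqref{loads} to a convex combination of this vector and $(d_v/2)$, we get
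$$D(1+u)\le R(ud_r/2)+\sum_{v\ne r}R(k+ud_v/2)\qquad\text{for }u\ge0.$$
With $Z=\Po(k)$ we have
$$\int_k^\infty R\,d\lambda=\tfrac12\E\big[(k-Z)_+(k-Z+1)\big]\le\tfrac12\E\big[(k-Z)(k-Z+1)\big]=\frac k2.$$
So $\int_1^\infty D\,dt\le k(k+1)/\delta+kW=O(M/\delta)$. \qed

\section{Proof of Lemma \ref{C}.}\label{secC}
By \eqref{ab}, we must bound the number of clusters of $H_t$ that have more than one vertex. Call a set $P$ \emph{light} if $\omega(P)\le1/4$, and \emph{heavy} otherwise. A vertex $v\in P$ has at most $d_v\omega(P)$ neighbours in $P$ of degree at most $d_v$, because $G$ is simple. Thus $e(P)\le\vol(P)\omega(P)$, and so
\begin{equation}\label{light}
\partial(P)\ge\tfrac12\vol(P)\qquad\text{for light }P.
\end{equation}

\subsection{Light clusters.}
\begin{lemma}\label{lightlem}
The expected number of light clusters of $H_t$ with more than one vertex is at most $Ct^2k^{-2}(-K'(t))$.
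\end{lemma}
\begin{proof}
Let $\e=1/(8e^2)$. A light cluster with $t^2\vol(P)>\e k^2$ has $\partial(P)>\e k^2/(2t^2)$. By \eqref{Kprime}, the expected number of these satisfies the required bound.

Let $\cS_v$ be the family of light sets $P$ with $|P|\ge2$ and $t^2\vol(P)\le\e k^2$ in which $v$ is a vertex of largest degree. If $P\in\cS_v$ is a cluster, then $P$ is rigid and the cluster of $v$ is light. The first event is increasing and the second is decreasing. By Harris's inequality, the expected number of remaining clusters is at most
$$\sum_v\Pr(\text{the cluster of $v$ is light})\sum_{P\in\cS_v}\Pr(P\text{ is rigid}).$$
By \eqref{light} and \eqref{Kprime}, $\sum_vd_v\Pr(\text{the cluster of $v$ is light})\le-4K'(t)$. So it is enough to show that the inner sum is $O(t^2d_v/k^2)$.

Consider the sets $P\in\cS_v$ with $|P|=j+1$. They have volume at most $Q=\min\{(j+1)d_v,\e k^2/t^2\}$. By Cauchy--Schwarz, $j^2<\vol(P)\omega(P)\le\e k^2/(4t^2)$, and so $2etj/k\le1/2$.

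There are at most $(eQ/j)^j$ subtrees of $G$ that contain $v$, have $j$ edges, and have a vertex set of volume at most $Q$. Indeed, search such a tree breadth first from $v$, listing the edges of $G$ at each vertex in a fixed order. The list has length at most $Q$, and the tree is determined by the $j$ positions at which a new tree edge appears.

If $P$ is rigid, then $H_t[P]$ contains a spanning tree and at least $(k-1)j$ further edges. We have $e(P)\le j^2$ and $\Pr(\Po(\alpha)\ge m)\le(e\alpha/m)^m$. By \eqref{mecke}, the sets of size $j+1$ therefore contribute at most
$$\Big(\frac{eQt}j\Big)^j\Big(\frac{2etj}k\Big)^{(k-1)j}\le\Big(\frac{2^{3-k}e^2t^2Q}k\Big)^j\le\Big(\frac{4e^2t^2Q}{k^2}\Big)^j\le2^{1-j}\,\frac{4e^2(j+1)t^2d_v}{k^2}.$$
Here we used $k\ge2$. Summing over $j\geq1$ proves the lemma.
\end{proof}

Let $m(t)$ be the expected number of heavy clusters of $H_t$, so that $m(t)\le4W$. Put $g=K-D$. By \eqref{ab} and Lemma \ref{lightlem},
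\begin{equation}\label{gap}
g(t)\le k\big(m(t)-1\big)+\frac{Ct^2}k\big(-K'(t)\big).
\end{equation}
This already gives
\begin{equation}\label{apriori}
\int_0^\infty K\,dt=O(M).
\end{equation}
To see this, integrate \eqref{gap} over $[0,c]$, where $c$ is a small absolute constant. The last term contributes at most $\frac12\int_0^cK\,dt$. So $\int_0^cK\,dt=O(M)$, by \eqref{crude}. Since $K$ is decreasing, $K(c)=O(M)$, and \eqref{Ktail} with $k\le\kappa$ bounds the rest of the integral.

The bound $m(t)\le4W$ is good enough up to time $O(k/\delta)$. It remains to show that the heavy clusters merge quickly after this.

\subsection{The set $T(H_t)$ for large $t$.}
Let $t_0=64k/\delta$ and $T=T(H_t)$. Let $S_v$ be the vertex set of the component of $v$ in $H_t[T]$, with $S_v=\emptyset$ if $v\notin T$.

\begin{lemma}\label{peierls}
If $t\ge t_0$, then $y_v(t)\le\E|S_v|\le e^{-td_v/8}$.
\end{lemma}
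\begin{proof}
If $S_v\ne\emptyset$, then $H_t[S_v]$ has a spanning tree. By Lemma \ref{sets}(iv), fewer than $k|S_v|$ edges of $H_t$ meet $S_v$. In the sums below, $\tau$ runs over the subtrees of $G$ that contain $v$; we write $S$ for the vertex set of $\tau$ and $j$ for its number of edges. By \eqref{mecke} and the bound $i_G(S)\ge\vol(S)/2$,
$$\E|S_v|\le\sum_\tau(j+1)t^j\Pr\big(\Po(t\,i_G(S))\le k(j+1)\big)\le\sum_\tau(j+1)t^j2^{k(j+1)}e^{-t\vol(S)/4}.$$
The component of $v$ in $H_{t/16}$ is exactly $\tau$ with probability at least $(t/16)^je^{-t\vol(S)/16}$. So these numbers sum to at most one. The remaining factor in the term for $\tau$ is
$$(j+1)16^j2^{k(j+1)}e^{-3t\vol(S)/16}\le\big(32\cdot2^ke^{-t\delta/16}\big)^{j+1}e^{-td_v/8}\le e^{-td_v/8}.\qedhere$$
\end{proof}

Let $\gamma(t)$ be the expected number of edges of $G$ that join different clusters and miss $T$. Let $\beta(t)$ be the expected number that lie inside a cluster and meet $T$. Comparing \eqref{Dprime} with \eqref{Kprime} gives $-g'=\gamma-\beta$.

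A cluster $P$ that meets $T$ is contained in $T$. Otherwise each of its $k$ trees has at least $|P\cap T|$ edges that meet $P\cap T$, contradicting Lemma \ref{sets}(iv). So $P$ lies in one of the sets $S_v$, and hence $\beta(t)\le\sum_v\E|S_v|$. Since $g(t)\to0$ as $t\to\infty$, Lemma \ref{peierls} gives
\begin{equation}\label{hazard}
\int_{t_1}^\infty\gamma\,dt=g(t_1)+\int_{t_1}^\infty\beta\,dt\le g(t_1)+8W\qquad\text{for all }t_1\ge t_0.
\end{equation}

\subsection{Heavy clusters.}
Every proper part of a partition of $V$ is left by at least $\kappa$ edges. We now show that deleting a sparse random set of vertices leaves a constant fraction of this number for most heavy parts. No independence is needed.

\begin{lemma}\label{heavy}
Let $\cP$ be a random partition of $V$ and let $U$ be a random subset of $V$, with any joint distribution. Suppose that $\Pr(u\in U)\le p\delta/d_u$ for all $u$, where $0<p\le1$. Let $\gamma$ be the expected number of edges of $G$ that join different parts and miss $U$. Then the expected number of heavy parts is at most $1+C(\gamma/\kappa+W\sqrt p)$.
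\end{lemma}
\begin{proof}
Let $L=p^{-1/2}$ and $\eta=1/440$. Call a part $P$ \emph{weak} if $\omega(P)\le\min\{L,W/2\}$ and fewer than $\eta\kappa$ edges leave $P$ and miss $U$. The expected number of parts that are not weak is at most $1+W/L+2\gamma/(\eta\kappa)$. The number of heavy weak parts is at most $4\sum1/d_v$, summed over the vertices $v$ in weak parts. It therefore suffices to show that each $v$ lies in a weak part with probability $O(\sqrt p)$.

Fix $v$, let $q>0$ be this probability, and condition on the event that the part $P$ containing $v$ is weak. Let $h(u)$ be the conditional probability that $u\in P$. Let $c_e$ be the conditional probability that $e$ leaves $P$ and misses $U$. Put $\e=p/q$ and $\e_u=\e\delta/d_u\le\e$. The conditional probability that $u\in U$ is at most $\e_u$. Thus $h(v)=1$ and
\begin{equation}\label{h}
\sum_u\frac{h(u)}{d_u}\le\min\Big\{L,\frac W2\Big\},\qquad\sum_ec_e\le\eta\kappa,\qquad|h(u)-h(u')|\le c_{uu'}+\e_u+\e_{u'}\quad(uu'\in E).
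\end{equation}
In particular $\min h\le1/2$. Choose $\lfloor1/(44\e)\rfloor$ disjoint open intervals of length $22\e$ in $(1/2,1)$. The \emph{middle} of such an interval is the concentric subinterval of length $3\e$. We count the intervals in three cases.

\medskip\noindent\textbf{Case One: the middle contains no value of $h$.}
At least $\kappa$ edges have their $h$-values on opposite sides of this middle. An edge that passes over $r\ge1$ such middles has $c_e\ge3\e r-2\e\ge\e r$. By \eqref{h}, there are at most $\eta/\e$ intervals of this kind.

\medskip
For any other interval, start at a vertex whose $h$-value lies in the middle. Call an edge $uu'$ \emph{short at $u$} if $c_{uu'}\le\e_u$. As long as the current vertex $u$ has a short edge to a vertex of degree more than $2d_u$, move along it. Such a step changes $h$ by at most $3\e_u$, and at least halves $\e_u$. So we stop at a vertex $u$ with $h(u)$ within $6\e$ of the middle.

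\medskip\noindent\textbf{Case Two: at least half of the edges at $u$ are not short at $u$.}
Then $\sum_{e\ni u}c_e\ge d_u\e_u/2=\e\delta/2$. Different intervals give different vertices $u$, and $\kappa\le\delta$. So there are at most $4\eta/\e$ intervals of this kind.

\medskip\noindent\textbf{Case Three: more than half of the edges at $u$ are short at $u$.}
Their other ends have degree at most $2d_u$. These ends have $h$-values within $3\e$ of $h(u)$, and hence inside the interval. They contribute at least $1/8$ to the first sum in \eqref{h}. So there are at most $8L$ intervals of this kind.

\medskip
Altogether $1/(44\e)-1\le5\eta/\e+8L=1/(88\e)+8L$. Hence $1/\e\le792L$, and $q=p/\e\le792\sqrt p$.
\end{proof}

For $t\ge t_0$ we apply this to the clusters of $H_t$, with $U=T(H_t)$ and $p=e^{-t\delta/8}$. The hypothesis follows from Lemma \ref{peierls}, because $t\delta/8\ge1$ implies that $e^{-t(d_u-\delta)/8}\le e^{1-d_u/\delta}\le\delta/d_u$. We obtain
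\begin{equation}\label{m}
m(t)-1\le C\Big(\frac{\gamma(t)}\kappa+We^{-t\delta/16}\Big)\qquad\text{for }t\ge t_0.
\end{equation}

\subsection{Combining the estimates.}
By \eqref{apriori} and \eqref{Ktail},
$$\int_0^\infty t(-K')\,dt=O(M),\qquad\int_0^\infty t^2(-K')\,dt=O(kM/\kappa).$$
Average \eqref{gap} over $[t_0,2t_0]$, using $m(t)\le4W$ and $t^2\le2t_0t$. This shows that some $t_1\in[t_0,2t_0]$ has
$$g(t_1)\le4kW+O(M/k)=O(M/k).$$
Finally, integrate \eqref{gap} over $[0,\infty)$. We use $m(t)\le4W$ for $t\le t_1$, and \eqref{m} and \eqref{hazard} for $t\ge t_1$. The result is
$$\int_0^\infty g\,dt\le8kWt_0+Ck\Big(\frac{g(t_1)+8W}\kappa+\frac W\delta\Big)+O\Big(\frac M\kappa\Big)=O\Big(\frac M\kappa\Big),$$
since $k^2W\le2M$ and $\kappa\le\delta$. This proves Lemma \ref{C}, and with it Theorem \ref{main}. \qed

\section{Final Remarks}
Theorem \ref{main} does not include $k=1$: in that case every connected set is rigid, and Lemma \ref{lightlem} fails. For $k\geq2$, several questions remain. Can the term of order $1/\kappa$ be identified, say for the hypercube? Which $d$-regular, $d$-edge-connected graphs on $n$ vertices maximize $\mst_k$? It would also be interesting to have a version of Theorem \ref{main} for hypergraphs. Lemma \ref{sets} remains true for them, but the argument of Section \ref{secA} uses the fact that $\Phi_t$ couples the vertices only in pairs.

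\end{document}
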